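\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\df}{\textbf}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Geometric Insertion and Finite Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holroyd, Hutchcroft and Levy found reversible, color-symmetric, finitely
dependent colorings of the integers that are both finitary factors of iid
processes and functions of countable Markov chains, with exponential tails in
each case. We give a short, self-contained proof of their theorem for its full
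range of parameters. The main step is that an explicit coloring of the
half-line keeps its law when one letter is inserted at a random position.
Mallows permutations are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A random sequence $X=(X_i)_{i\in\Z}$ with values in $[q]=\{1,\dots,q\}$ is a
\df{$q$-coloring} if neighboring entries differ almost surely. A stationary
sequence is \df{$k$-dependent} if $(X_i)_{i<0}$ is independent of
$(X_i)_{i\geq k}$. The two properties are hard to combine, since no rule of
bounded range turns an iid sequence into a coloring; see \cite{HSW}. Holroyd
and Liggett \cite{HL} nevertheless found stationary $k$-dependent $q$-colorings
for $(k,q)=(1,4)$ and $(2,3)$, and then color-symmetric $1$-dependent ones for
every $q\geq4$ \cite{HL2}.

Rules of random range can do better. We call $X$ a \df{finitary factor} of an
iid sequence $V$ if it has the law of $F(V)$, where $F$ commutes with shifts
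and, almost surely, the values $V_{-r},\dots,V_r$ determine $F(V)_0$ for some
finite $r$. The least such $r$ is the \df{coding radius}. Holroyd \cite{H} wrote
the $1$-dependent $4$-coloring in this form, with a coding radius of infinite
mean. Holroyd, Hutchcroft and Levy then proved the following
\cite[Theorem~1]{HHL}.

\begin{thm}\label{main}
Let $k\geq1$ and $q\geq3$ be integers with $k(q-2)>2$. There is a stationary
$k$-dependent $q$-coloring of $\Z$ that is reversible, has a law invariant under
permutations of the colors, and is both
\begin{enumerate}
\item a finitary factor of an iid sequence, with a coding radius that has an
exponential tail; and
\item a function of a stationary Markov chain on a countable set, in which the
return time to each state has an exponential tail.
\end{enumerate}
\end{thm}

The hypothesis holds for $(k,q)=(1,5),(2,4),(3,3)$, and remains true when $k$ or
$q$ is increased. \df{Reversible} means that $(X_{-i})_{i\in\Z}$ has the law of
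$X$. In (ii), $X$ is to have the law of $(h(M_i))_{i\in\Z}$, where $M$ is the
chain and $h$ is a function on its state space.

Our purpose is to give a simpler proof. The one in \cite{HHL} colors the
constraint graph of a reweighted Mallows permutation of a finite interval. It
passes to $\Z$ through two codes for permutations, a stochastic domination and a
tightness argument, and it obtains reversibility from an involution on
permutations and a long chain of changes of measure. None of this is needed
below, and we assume only basic facts about finite Markov chains.

We know of no other proof of Theorem~\ref{main}, although several later results
are related to it. Spinka \cite{S} showed that every stationary finitely
dependent process on $\Z$ is a finitary factor of an iid sequence, without an
exponential bound on the coding radius. Angel and Spinka \cite{AS} showed that
(ii) implies (i) when the chain is irreducible and aperiodic. The two colorings
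of \cite{HL} were rebuilt in \cite{HHLc} by inserting beads into a necklace at
uniform positions. Flin, Li and Suomela \cite{FLS} recently gave an
operator-theoretic construction of a $1$-dependent coloring with a large number
of colors.

\subsubsection*{The coloring}
Fix $q\geq3$ and $t\in(0,1)$. A word over $[q]$, finite or infinite, is
\df{proper} if its adjacent letters differ. To \df{insert at position $j$} in a
proper word $x_1x_2\cdots$ with at least $j$ letters is to replace it by
\[
  x_1\cdots x_{j-1}\,a\,x_jx_{j+1}\cdots,
\]
where $a$ is chosen uniformly from the colors that keep the word proper. There
are $q-1$ such colors if $j=1$, and $q-2$ otherwise.

For colors $a\neq b$, a \df{bubble} from $a$ to $b$ is a random proper word,
defined by induction on its length. The bubble of length $2$ is $ab$. To get a
bubble of length $\ell+1$ from one of length $\ell$, choose
$j\in\{2,\dots,\ell\}$ independently, with probability proportional to $t^j$,
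and insert at position $j$.

Let $\xi$ be a $\{0,1\}$-valued sequence indexed by $\Z$ or by
$\N=\{1,2,\dots\}$, and call $i$ a \df{mark} if $\xi_i=1$. Suppose that every
index lies in an interval whose two endpoints are marks. A \df{painting} of
$\xi$ is the random coloring produced in the following two stages.

\medskip\noindent\textbf{Stage 1.}
Color the marks, in order, by a stationary simple random walk on the complete
graph on $[q]$. Thus each color is uniform, and each step goes to one of the
other $q-1$ colors with equal probabilities.

\medskip\noindent\textbf{Stage 2.}
Given these colors, and independently for each pair of consecutive marks $r<s$,
write on $\{r,\dots,s\}$ a bubble of length $s-r+1$ from the color of $r$ to the
color of $s$.

\medskip
This is a variant of the Painting Algorithm of \cite{HHL}, from which we also
borrow the word `bubble'. It remains to choose the marks. Put
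\begin{equation}\label{eq:w}
  w_1=q-1,\qquad w_j=(q-2)t^{j-1}\quad(j\geq2),\qquad W_n=w_1+\dots+w_n,
\end{equation}
and let $W=\lim_n W_n<\infty$. The numbers $p_n=w_1/W_n$ decrease from $p_1=1$
to $p=w_1/W>0$. Throughout the paper,
\begin{itemize}
\item $X=(X_i)_{i\in\Z}$ is a painting of an iid sequence $\xi$ with
$\P(\xi_i=1)=p$;
\item $Y=(Y_i)_{i\in\N}$ is a painting of a sequence $\eta$ of independent
variables with $\P(\eta_i=1)=p_i$.
\end{itemize}
We will show that $X$ satisfies Theorem~\ref{main} when
\begin{equation}\label{eq:tune}
  (q-2)(t+t^2+\dots+t^k)=1+t^{k+1},
\end{equation}
which is a rearrangement of the tuning equation of \cite{HHL}.

\subsubsection*{Outline of proof}
Properties (i) and (ii) are easy for $X$, because its marks are iid. The
difficulty lies in finite dependence and reversibility, and for these we study
$Y$. The probabilities $p_i$ are chosen so that the law of $Y$ is unchanged by an
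insertion at a position with law $(w_j/W)_{j\geq1}$. The balance equation that
expresses this is a recurrence for the cylinder probabilities of $Y$. Applying
the recurrence twice shows that a word and its reversal are equally likely. This
forces $Y$ to be stationary, even though its marks are not. Far from the origin
$Y$ looks like $X$, so the two have the same cylinder probabilities. Finally,
summing the recurrence over a gap of $k$ letters gives $k$-dependence.

The new ingredients are the use of $Y$ and its invariance, and the proof of
reversibility. The recurrence itself appears in \cite[Section~3]{HHL}, up to
reflection and normalization, so the colorings are the same as the ones there.
The cancellation that gives finite dependence is that of \cite{HL,HHL}, and the
finitary coding follows \cite[Section~6]{HHL}. We prove all of these steps in
full.

\subsubsection*{Outline of the paper}
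Section~\ref{sec:insert} derives the recurrence. Section~\ref{sec:reverse}
proves reversibility and identifies $Y$ with the restriction of $X$ to $\N$.
Section~\ref{sec:dep} treats finite dependence, and Section~\ref{sec:main}
completes the proof.

\section{Insertion on the half-line}\label{sec:insert}

For a word $x$ of length $n$, let
\[
  P(x)=\P(Y_1\cdots Y_n=x).
\]
This equals $1$ for the empty word and $0$ for any word that is not proper.
Write $\hat x_i$ for $x$ with its $i$th letter deleted. The goal of this section
is the following recurrence.

\begin{prop}\label{prop:rec}
Let $c_n=W_n+t^{n-1}$. For every proper word $x$ of length $n\geq1$,
\begin{equation}\label{eq:rec}
  c_nP(x)=\sum_{i=1}^n t^{i-1}P(\hat x_i).
\end{equation}
\end{prop}

Let $J$ be independent of $(\eta,Y)$, with $\P(J=j)=w_j/W$. Let $Y'$ be the
result of inserting at position $J$ in $Y$. We let the old letters keep their
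marks, and mark the new letter only if it is at the front. That is, we set
\[
  \eta'=\bigl(\eta_1,\dots,\eta_{J-1},\ \one[J=1],\ \eta_J,\eta_{J+1},\dots\bigr).
\]

\begin{lemma}\label{lem:marks}
The sequences $\eta'$ and $\eta$ have the same law.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the law of $(\eta_1,\dots,\eta_n)$. We show by induction that,
given $J\leq n$, the vector $(\eta'_1,\dots,\eta'_n)$ has law $\mu_n$. This
suffices, since $\P(J\leq n)\to1$. For $n=1$ it holds because
$\eta'_1=\eta_1=1$.

Assume the claim for $n$. Given $J\leq n$, the first $n$ entries of $\eta'$ are
a function of $(J,\eta_1,\dots,\eta_{n-1})$, and $\eta'_{n+1}=\eta_n$. Given
$J=n+1$, the first $n$ entries are $\eta_1,\dots,\eta_n$, and $\eta'_{n+1}=0$.
In both cases the first $n$ entries have law $\mu_n$ and are independent of
$\eta'_{n+1}$. The same therefore holds given $J\leq n+1$. Moreover
\[
  \P(\eta'_{n+1}=1\mid J\leq n+1)=\frac{W_n}{W_{n+1}}\,p_n=p_{n+1}.\qedhere
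\]
\end{proof}

\begin{lemma}\label{lem:inv}
The colorings $Y'$ and $Y$ have the same law.
\end{lemma}

\begin{proof}
Let $r$ be the largest mark of $\eta$ that is less than $J$, with $r=0$ if
$J=1$. Condition on $(\eta,r)$. This determines $\eta'$, and leaves $Y$ a
painting of $\eta$ independent of $J$. By Lemma~\ref{lem:marks} it is enough to
check that $Y'$ is then a painting of $\eta'$.

If $r=0$, a mark is added at the front, with a uniform color other than $Y_1$.
This extends the walk of Stage~1 backwards by one step, and the result is again
a stationary simple random walk. The one new bubble has length $2$, and the old
bubbles are only translated.

If $r\geq1$, let $s$ be the next mark of $\eta$ after $r$. Then $J$ takes each
value $j\in\{r+1,\dots,s\}$ with probability proportional to $t^j$, and so also
to $t^{j-r+1}$. Hence the insertion is exactly the step that turns the bubble on
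$\{r,\dots,s\}$ into a bubble with one more letter. The colors of the marks and
the words in the other bubbles do not change.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
By \eqref{eq:w}, given $Y$, each color allowed at position $i$ is inserted there
with probability $t^{i-1}/W$. Since $x$ is proper, $Y'$ begins with $x$ in
precisely the following cases:
\begin{itemize}
\item $J=i<n$, the word $Y$ begins with $\hat x_i$, and the new letter is $x_i$;
\item $J=n$, the word $Y$ begins with $\hat x_n$ but not with $x$, and the new
letter is $x_n$;
\item $J>n$, and $Y$ begins with $x$.
\end{itemize}
Therefore Lemma~\ref{lem:inv} gives
\[
  WP(x)=\sum_{i=1}^{n-1}t^{i-1}P(\hat x_i)
  +t^{n-1}\bigl(P(\hat x_n)-P(x)\bigr)+(W-W_n)P(x),
\]
which rearranges to \eqref{eq:rec}.
\end{proof}

\section{Reversibility}\label{sec:reverse}

In this section we pass from the half-line to $\Z$.

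\begin{prop}\label{prop:rev}
For every word $x$ of length $n$ we have $\P(X_1\cdots X_n=x)=P(x)$. Moreover,
$X$ is reversible.
\end{prop}

Both assertions come from the next lemma. Write $\overline x=x_n\cdots x_1$ for
the reversal of $x$.

\begin{lemma}\label{lem:rev}
For every word $x$ we have $P(\overline x)=P(x)$.
\end{lemma}

\begin{proof}
For a word $y$ of length $m$, put
\[
  L(y)=\sum_{i=1}^m t^{i-1}P(\hat y_i),\qquad
  R(y)=\sum_{i=1}^m t^{m-i}P(\hat y_i).
\]
We use induction on the length $n$ of $x$, and may assume that $n\geq2$ and that
$x$ is proper. By \eqref{eq:rec} and the inductive hypothesis, every proper word
$y$ of length $m\in\{n-1,n\}$ satisfies
\[
  c_mP(y)=L(y)\quad\text{and}\quad c_mP(\overline y)=L(\overline y)=R(y).
\]
Thus $L(y)=R(y)$ when $m=n-1$, and we must show that $L(x)=R(x)$.

Let $e_i=\one[x_{i-1}=x_{i+1}]$ for $1<i<n$, and $e_1=e_n=0$. Then $\hat x_i$ is
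proper exactly when $e_i=0$, so
\[
  c_{n-1}P(\hat x_i)=(1-e_i)R(\hat x_i)=(1-e_i)L(\hat x_i).
\]
Substitute the first expression into $L(x)$ and the second into $R(x)$. Writing
$\hat x_{i,j}$ for $x$ with its $i$th and $j$th letters deleted, we get
\begin{align*}
  c_{n-1}L(x)&=\sum_{i<j}
   \bigl[(1-e_i)\,t^{i-1}t^{n-j}+(1-e_j)\,t^{j-1}t^{n-1-i}\bigr]P(\hat x_{i,j}),\\
  c_{n-1}R(x)&=\sum_{i<j}
   \bigl[(1-e_i)\,t^{n-i}t^{j-2}+(1-e_j)\,t^{n-j}t^{i-1}\bigr]P(\hat x_{i,j}).
\end{align*}
The difference is
\[
  \sum_{i<j}\bigl(t^{n-1-(j-i)}-t^{n-2+(j-i)}\bigr)(e_j-e_i)P(\hat x_{i,j}).
\]
The terms with $j>i+1$ vanish, because if $e_i=1$ or $e_j=1$ then
$\hat x_{i,j}$ is not proper. The remaining terms add up to $t^{n-2}-t^{n-1}$
times
\[
  \sum_{i=1}^{n-1}(e_{i+1}-e_i)P(\hat x_{i,i+1})
  =\sum_{i=2}^{n-1}e_i\bigl(P(\hat x_{i-1,i})-P(\hat x_{i,i+1})\bigr).
\]
This is zero, since $\hat x_{i-1,i}$ and $\hat x_{i,i+1}$ are the same word when
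$e_i=1$.
\end{proof}

As in \cite{HHL}, a $\star$ in the argument of $P$ stands for a letter that is
summed over $[q]$. We have $P(x\star)=P(x)$ by the definition of $P$. Hence
Lemma~\ref{lem:rev} gives
\begin{equation}\label{eq:stat}
  P(\star x)=P(\overline x\star)=P(\overline x)=P(x).
\end{equation}
In other words, $Y$ is stationary.

\begin{proof}[Proof of Proposition~\ref{prop:rev}]
The law of a painting between two marks depends only on the pattern of marks
between them. Fix $r\geq1$. If $\omega\in\{0,1\}^{n+2r}$ has a $1$ among its
first $r$ entries and a $1$ among its last $r$, let $f(\omega)$ be the
probability that a stretch of sites with marks $\omega$ is painted with $x$ in
its middle $n$ positions. For other $\omega$ let $f(\omega)=0$. Since
$p_i\geq p$, for $m\geq r$ we have
\begin{align*}
  \bigl|\P(Y_{m+1}\cdots Y_{m+n}=x)-\E f(\eta_{m+1-r},\dots,\eta_{m+n+r})\bigr|
    &\leq2(1-p)^r,\\
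  \bigl|\P(X_1\cdots X_n=x)-\E f(\xi_{1-r},\dots,\xi_{n+r})\bigr|
    &\leq2(1-p)^r.
\end{align*}
The first probability equals $P(x)$ by \eqref{eq:stat}. As $m\to\infty$ the
first expectation tends to the second, because $p_i\to p$. Letting $r\to\infty$
proves the first assertion. Since $X$ is stationary by construction, the second
follows from Lemma~\ref{lem:rev}.
\end{proof}

\section{Finite dependence}\label{sec:dep}

So far $t$ has been arbitrary. We now use the tuning equation.

\begin{prop}\label{prop:dep}
If $k\geq1$ and \eqref{eq:tune} holds, then $X$ is $k$-dependent.
\end{prop}

\begin{proof}
We first extend \eqref{eq:rec} to all words. For any word $z$ of length
$N\geq1$,
\begin{equation}\label{eq:signed}
  c_NP(z)=\sum_{i=1}^N t^{i-1}
  \bigl(1-\one[z_i=z_{i-1}]-\one[z_i=z_{i+1}]\bigr)P(\hat z_i),
\end{equation}
where the indicators involving $z_0$ and $z_{N+1}$ are zero. Indeed, if
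$P(\hat z_i)>0$ then $\hat z_i$ is proper, so $z_i$ agrees with at most one of
its neighbors, and the bracket equals $\one[z\text{ is proper}]$.

By Proposition~\ref{prop:rev} it suffices to prove that
\begin{equation}\label{eq:dep}
  P(x\star^ky)=P(x)P(y)
\end{equation}
for all words $x$ and $y$. Let their lengths be $m$ and $n$, and use induction
on $m+n$. If either word is empty then \eqref{eq:dep} holds by stationarity, so
let $m,n\geq1$.

Suppose that $x$ and $y$ are proper, and sum \eqref{eq:signed} over the words
$z=xay$ with $a\in[q]^k$. Put $Q=P(x\star^{k-1}y)$. For $m<i\leq m+k$, the word
$\hat z_i$ does not involve $z_i$, and the bracket sums over $z_i$ to $q-2$. So
this index contributes $(q-2)t^{i-1}Q$. At every other index the bracket is $1$,
apart from the term $-\one[x_m=a_1]$ at $i=m$ and the term $-\one[y_1=a_k]$ at
$i=m+k+1$. These two terms contribute $-t^{m-1}Q$ and $-t^{m+k}Q$. Hence
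\begin{align*}
  c_{m+k+n}P(x\star^ky)
  &=\sum_{i=1}^m t^{i-1}P(\hat x_i\star^ky)
    +t^{m+k}\sum_{i=1}^n t^{i-1}P(x\star^k\hat y_i)\\
  &\qquad+t^{m-1}\bigl[(q-2)(t+\dots+t^k)-1-t^{k+1}\bigr]Q.
\end{align*}
The last line vanishes by \eqref{eq:tune}. The inductive hypothesis and
\eqref{eq:rec} now give
\[
  c_{m+k+n}P(x\star^ky)=\bigl(c_m+t^{m+k}c_n\bigr)P(x)P(y).
\]
This also holds if $x$ or $y$ is not proper, since both sides are then zero.
Summing over all $x\in[q]^m$ and $y\in[q]^n$ shows that the two positive
constants are equal, and \eqref{eq:dep} follows.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

It remains to give the two representations of $X$. For the first we use coupling
from the past \cite{PW}, as in \cite{HHL}. The bound on return times in the
second is obtained as in the proof of \cite[Proposition~3]{AS}.

\begin{prop}\label{prop:code}
For every $q\geq3$ and $t\in(0,1)$, the coloring $X$ has properties
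\textup{(i)} and \textup{(ii)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
(i) Let $V_i=(\xi_i,A_i,B_i,U_i)$ be iid, where $\xi_i$ is as before,
$(A_i,B_i)$ is a uniform ordered pair of distinct colors, $U_i$ is uniform on
$[0,1]$, and these three parts are independent. We color the marks by the
following rule: a mark $i$ takes color $A_i$, unless the previous mark has that
color, in which case it takes $B_i$.

To start the rule, call $i$ a \df{reset} if $i-1$ and $i$ are marks,
$(A_{i-1},B_{i-1})=(1,2)$, and $A_i=3$. The rule gives a reset the color $3$
whatever came before. The even sites are resets independently, each with the
same positive probability. So almost surely every site has a reset to its left,
and exactly one coloring of the marks obeys the rule. In it, the color of a mark
$i$ is a function of $(V_j)_{j\leq i}$. Given $\xi$, the colors of the marks
therefore form a bi-infinite Markov chain that steps to a uniformly chosen
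different color. These transitions are irreducible and aperiodic, and the chain
has run since time $-\infty$, so it is stationary. This realizes Stage~1. For
Stage~2, use $U_r$ to sample the bubble that starts at the mark $r$.

We have expressed $X$ as a function of $V$ that commutes with shifts. Let
$\rho(i)$ be the last reset in $(-\infty,i]$ and $b(i)$ the first mark in
$[i,\infty)$. (On the null event that one of these does not exist, put $X_i=1$.)
Define the word
\[
  M_i=X_iX_{i+1}\cdots X_{b(i)},
\]
and let $T=\max\{1-\rho(0),\,b(0)\}$. The variables $V_{-r},\dots,V_r$ determine
whether $T\leq r$, and if so they determine $M_0$. In particular the coding
radius is at most $T$. Since marks, and resets at even sites, occur
independently with fixed positive probabilities, $T$ has an exponential tail.

\smallskip
(ii) The process $M=(M_i)_{i\in\Z}$ is stationary, and $X_i$ is the first letter
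of $M_i$. Take as states the countably many words $v$ with $\P(M_0=v)>0$. If
$M_i$ has two or more letters, then $M_{i+1}$ is obtained by deleting the first.
If $M_i$ has one letter, then $i$ is a mark, and $(M_j)_{j\leq i}$ is determined
by $(\xi_j,X_j)_{j\leq i}$. Given the latter, the distance to the next mark is
geometric with parameter $p$, the color of that mark is uniform on
$[q]\setminus\{X_i\}$, and the two marks are joined by a fresh bubble. So in both
cases the conditional law of $M_{i+1}$ given $(M_j)_{j\leq i}$ depends only on
$M_i$, and $M$ is a Markov chain.

Fix a state $v$, and choose $r$ so that the event $\{M_0=v,\ T\leq r\}$ has
probability $\delta>0$. This event depends only on $V_{-r},\dots,V_r$, so its
translates by multiples of $2r+1$ are independent. Hence
\[
  \P\bigl(M_i\neq v\text{ for all }1\leq i\leq(2r+1)n\bigm|M_0=v\bigr)
  \leq\frac{(1-\delta)^n}{\P(M_0=v)}.\qedhere
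\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The left side of \eqref{eq:tune} minus the right side equals $-1$ at $t=0$ and
$k(q-2)-2>0$ at $t=1$. So \eqref{eq:tune} has a solution $t\in(0,1)$; let $X$ be
the corresponding painting. By construction $X$ is a stationary $q$-coloring
whose law is invariant under permutations of the colors. It is reversible by
Proposition~\ref{prop:rev}, it is $k$-dependent by Proposition~\ref{prop:dep},
and it satisfies (i) and (ii) by Proposition~\ref{prop:code}.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item The stationarity of $Y$ was obtained here from the recurrence. Is there a
simple way to move the marks, keeping the colors fixed, that exhibits
$(Y_2,Y_3,\dots)$ as a painting of a copy of $\eta$?
\item For $(k,q)=(1,4)$ and $(2,3)$, equation \eqref{eq:tune} requires $t=1$.
Then $W=\infty$ and $p=0$, so our construction breaks down. It is asked in
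\cite{HHL} whether the colorings of \cite{HL} with these parameters admit a
coding radius of finite mean. The present argument does not decide this.
\end{enumerate}

\end{document}
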